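# Distinguishing edge colourings from lists: beyond regular graphs

Claude

*Autonomous unpublished manuscript*

## 1. Results

Graphs are simple, and edge colourings need not be proper. A colouring is *distinguishing* if only the identity automorphism preserves it. The least number of colours in such a colouring is $D'(G)$. The least $k$ such that one can be chosen from any lists of size $k$ is $D'_l(G)$. Clearly $D'\le D'_l$.

**Previous results.** Let $G$ be connected, with minimum degree $\delta$ and maximum degree $\Delta$.

- Kwaśny and Stawiski [KS] proved $D'_l(G)\le2$ for locally finite regular $G$ of order at least 7. They also proved it for $\kappa$-regular $G$ when $\kappa=\aleph_0$ or $\kappa=\aleph_\kappa$, and conjectured it for all infinite $\kappa$. Stawiski and Wilson [SW] proved the version of this conjecture without lists.
- Grech and Kisielewicz [GK], extending [LPS], proved $D'(G)\le3$ if $\Delta\le2\delta<\infty$ and $G\ne K_2$.
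- Imrich, Kalinowski, Pilśniak and Woźniak [IKPW] proved $D'(G)\le\lceil\sqrt\Delta\,\rceil+1$ for $\delta\ge2$. They, and independently Alikhani and Soltani [AS], conjectured $D'(G)\le\lceil\Delta^{1/\delta}\rceil+1$.
- Lei, Wang and Zhao [LWZ] recently proved $D'_l=D'$ for finite graphs and $D'_l\le D'+1$ for connected locally finite graphs.

We replace regularity by a degree condition that is exponential in $\delta$ and essentially best possible.

**Theorem 1.** There is an absolute constant $C_0>32$ with the following property. Let $k,\delta\ge2$ be integers, and let $G$ be a connected graph, finite or infinite, with all degrees in $[\delta,\Delta]$. Then $D'_l(G)\le k$ in each of these cases:

- **(a)** $k^\delta>32$ and $\Delta=k^\delta-\delta$;
- **(b)** $k^\delta\ge C_0$, $\Delta=k^\delta-\lceil\log_k\delta\rceil$ and $G\not\cong K_{\delta,\Delta}$;
- **(c)** $k=\delta=3$ and $\Delta=8$.

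The bound in (b) is sharp, since $D'(K_{\delta,t})>k$ for all $t>k^\delta-\lceil\log_k\delta\rceil$ [FI, IJK].

**Corollary 2.** Let $G$ be connected, with minimum degree $\delta\ge2$ and finite maximum degree $\Delta$.

1. If $\delta\ge6$ and $\Delta\le2^\delta-\delta$, then $D'_l(G)\le2$.
2. If $\Delta\ge C_0$, then $D'_l(G)\le D'(K_{\delta,\Delta})$.
3. If $\delta\ge3$, then $D'_l(G)\le\lceil\Delta^{1/\delta}\rceil+1$.

Part 2 determines the largest possible $D'$ and $D'_l$ for all but finitely many pairs $(\delta,\Delta)$ with $\delta\ge2$. Part 3, with the known case $\delta=2$, proves the bound conjectured in [AS, IKPW]. We claim nothing new for two colours when $\delta\le5$.

We also prove the conjecture of [KS] on infinite degrees.

**Theorem 3.** For every infinite cardinal $\kappa$, every connected $\kappa$-regular graph satisfies $D'_l(G)\le2$.

To prove Theorem 1, we first colour the edges at large classes of twins. We then mark a normal spanning tree and use the edges near its leaves to distinguish its subtrees. Identifying the root as the only vertex whose edges all have a given colour is an idea from [LPS, KS].

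## 2. From colourings to list colourings

Write $[k]=\{0,\dots,k-1\}$. The next lemma is a small variant of the transfer theorem of [LWZ], and its proof uses their convex potential.

**Lemma 4.** Let a compact group $\Gamma$ act continuously on a countable discrete set $\Omega$. Give each $e\in\Omega$ a list of natural numbers $l_0(e)<\dots<l_{k-1}(e)$. For $c:\Omega\to[k]$ put $\hat c(e)=l_{c(e)}(e)$. One can choose a representative of each $\Gamma$-orbit of such maps so that, for representatives $c_1,c_2$ and $g\in\Gamma$,
$$\hat c_2=\hat c_1\circ g\quad\Longrightarrow\quad c_2=c_1\circ g .$$

*Proof.* Put $f_e(i)=\sum_{j<i}(l_j(e)+\frac12)$. Then $f_e(i')-f_e(i)>(i'-i)l_i(e)$ for $i'\ne i$.

The orbits on $\Omega$ are finite. Choose weights $w(e)>0$, constant on orbits, with $\sum w(e)l_{k-1}(e)<\infty$. Put $F(c)=\sum w(e)f_e(c(e))$ and $\langle a,b\rangle=\sum w(e)a(e)b(e)$. Then $F(c')-F(c)\ge\langle\hat c,c'-c\rangle$, with equality only if $c'=c$.

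Choose each representative to maximise the continuous function $F$ on its compact orbit. If $\hat c_2=\hat c_1g$, then
$$0\ge F(c_1g)-F(c_2)+F(c_2g^{-1})-F(c_1)\ge\langle\hat c_2,c_1g-c_2\rangle+\langle\hat c_1,c_2g^{-1}-c_1\rangle=0 .$$
Equality forces $c_1g=c_2$. ∎

In a connected locally finite graph, every closed group of automorphisms fixing a vertex is compact.

## 3. Large twin classes

Fix $k,\delta,\Delta,G$ as in Theorem 1, and lists of size $k$. Since $G$ is countable, we may take the colours to be natural numbers. Put
$$n=5\cdot2^{\delta-5}\quad(k=2),\qquad n=(k-2)k^{\delta-2}\quad(k\ge3).$$
In case (c), $n=\delta=3$. Otherwise $n\ge\delta+1$, and $n\ge10,9,8,15,4$ for $k=2,3,4,5$ and $k\ge6$ respectively. The latter bounds give $k\binom n2\ge k^\delta$. So in all cases
$$n\ge3,\qquad k\tbinom n2\ge\Delta. \tag{1}$$

Let $a(d,t)$ be the number of orbits of $S_d\times S_t$ on $d\times t$ matrices over $[k]$ with trivial stabiliser. Equivalently, it counts $S_d$-orbits of $t$-subsets of $[k]^d$ with trivial stabiliser. Transposing and complementing, as in [FI, IJK], gives
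$$a(d,t)=a(t,d)=a(d,k^d-t).$$

Let $d\ge2$, and let $W$ be the set of $0/1$ vectors with one or two ones. The subset $\{e_1,e_1+e_2,\dots,e_{d-2}+e_{d-1}\}$ of $W$ has $d-1$ elements and trivial stabiliser. Adding vectors from outside $W$ to it shows that
$$a(d,t)\ge\binom{k^d-\binom{d+1}2}{t-d+1}. \tag{2}$$
If $k\ge4$ or $d\ge5$, then $W$ is disjoint from its image under the colour reversal $i\mapsto k-1-i$. Using the subset or its image, and adding vectors outside both $W$ and its image, gives
$$a(d,t)\ge2\binom{k^d-d(d+1)}{t-d+1}. \tag{3}$$

In cases (a) and (c), (2) and complementation give $a(\delta,\Delta)\ge1$, so Lemma 4 handles $K_{\delta,\Delta}$. The graph $K_3$ occurs only with $k\ge6$ and is trivial. **From now on $G\not\cong K_3,K_{\delta,\Delta}$.**

A *twin class* is a maximal set of vertices with the same open neighbourhood. A twin class of size $t$ and degree $d$ is *large* if $t>nk^{d-\delta}$. Then $t>d$, and $t\ge d+2$ in cases (a) and (b).

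**Lemma 5.** For a large class, $a(d,t)>\Delta$. If also $t\le\Delta/2$, then $a(d,t)\ge\Delta^2$.

*Proof.* In case (c), $d=3$ and $4\le t\le8$, so (2) gives $a(d,t)\ge210$.

Otherwise put $K=k^d\ge36$ and $M=K-\binom{d+1}2\ge2K/3$. Let $u=\min(t,K-t)$, so that $a(d,t)=a(d,u)$ and $u\le M-6$. If $t\le\Delta/2$, then $u=t\ge d+2$, and (2) gives $a(d,u)\ge\binom M3\ge K^2$. Whenever $u\ge d+1$, it gives $a(d,u)\ge\binom M2\ge K>\Delta$.

It remains to consider $u\le d$. Then $u=K-t$ and $d=\delta$. Since $G$ is connected and is not $K_{\delta,\Delta}$, we have $t\le\Delta-1$. This rules out case (a). In case (b) it gives $u\ge\lceil\log_kd\rceil+1$. Thus $k^{u-1}\ge\max(k,d)$, which is as large as we wish when $C_0$ is large.

Put $M'=k^u-u(u+1)\ge0.9k^u$ and $j=d-u+1$. By (3), $a(d,u)=a(u,d)\ge2\binom{M'}j$. We show that this is at least $k^d=k^{u-1}k^j$.

- If $j=1$, use $2M'\ge k^u$.
- If $j\ge2$ and $M'\ge kj$, then $\binom{M'}j\ge k^{j-2}\binom{M'-j+2}2\ge k^{j-2}M'^2/8\ge k^d\cdot k^{u-1}/10$.
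- If $M'<kj$, then $k^{u-1}<2d$, so $d$ is large and $j\ge d/2$. Also $M'-j\ge0.4kj$. From $j!\le ej(j/e)^j$ and $0.4e>1$ we get $\binom{M'}j\ge(0.4ek)^j/(ej)\ge2dk^j$. ∎

The *gadget* of a large class $Z$ is the complete bipartite graph between $Z$ and $N(Z)$. A vertex of $N(Z)$ has degree greater than $d$ and all its twins lie in $N(Z)$, so it is in no large class. Hence gadgets are edge-disjoint. Automorphisms permute them. Edges in no gadget are *ordinary*.

The *type* of a coloured gadget is its isomorphism class as an edge-coloured graph. Number the types by distinct positive integers. By Lemma 4, a gadget has at least $a(d,t)$ types of distinguishing colourings from its lists.

If gadgets exist, choose one, $B_0$, and fix such a colouring of it. Give every other gadget a set of $\Delta$ such types, called *permitted*. We require these sets to omit the type of $B_0$ and to be disjoint for gadgets sharing a vertex.

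Lemma 5 lets us do this greedily. Indeed, a gadget meets no isomorphic gadget if $t>\Delta/2$, and at most $d(\Delta/t-1)\le\Delta-2$ of them otherwise.

Every resulting colouring $\psi$ of the gadget edges has the following property.

**(G)** An automorphism preserving $\psi$ fixes $B_0$ pointwise. It also fixes pointwise every gadget containing a fixed vertex.

## 4. The spanning tree

A rooted spanning tree $T$ is *normal* if the ends of every edge of $G$ are comparable in $T$. Every finite path starting at $r$ extends to a normal spanning tree rooted at $r$. This is Jung's standard construction: take the first uncovered vertex in a fixed enumeration, join it through its uncovered component to the deepest tree neighbour of that component, and repeat.

Let $T_x$ consist of $x$ and its descendants, and let $A_x$ be the set of proper ancestors of $x$. A *leaf* is a vertex without children. If $p$ is the parent of $x$, the components of $G-A_x$ adjacent to $p$ are exactly the sets $T_y$ for children $y$ of $p$.

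Siblings $x,x'$ are *similar* if $T_x,T_{x'}$ are finite and some isomorphism $G[A_x\cup T_x]\to G[A_x\cup T_{x'}]$ fixes $A_x$ pointwise.

We always arrange that this isomorphism can be chosen to preserve the rooted subtrees. To do so, process similarity classes in increasing order of $|T_x|$, and replace the subtrees in each class by copies of one of them. If one meets the prescribed path, copy that one. Each vertex is affected only finitely often.

A *pocket* is a finite path $Q$ together with a finite component $D$ of $G-Q$ adjacent to the last vertex of $Q$. Every finite $T_x$ with $x\ne r$ gives a pocket. We choose $T$ according to three cases.

**Case I: there is a gadget.** Take $r$ in the smaller side of $B_0$.

**Case II: there is no gadget and no pocket.** Take any $r$. Then $T$ has no leaves.

**Case III: there is no gadget, but there is a pocket.** Choose a pocket, with $|D|\ge2$ if possible. Take a longest extension of $Q$ from its last vertex into $D$, and write it backwards as $P=r,s,\dots$. Let $T$ be rooted at $r$ and contain $P$. We have $N(r)\subseteq P$, so $s$ is the only child of $r$. Let $q\ne s$ be the deepest neighbour of $r$. There are two possibilities.

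- If $|D|\ge2$, then $s\in D$. By maximality, each neighbour of $s$ outside $P$ has all its neighbours on $P$. It is therefore a leaf, and its parent is not $s$ because $\delta\ge2$. So $s$ has exactly one child. That child is not a leaf, since $G\ne K_3$.
- If $|D|=1$, every finite $T_x$ with $x\neq r$ is a singleton. A leaf child $z$ of $s$ would make $\{r,z\}$ a component of $G-s$, giving a larger pocket. So all children of $s$ have infinite subtrees.

The *trunk* consists of $r$, all $x$ with $T_x$ infinite, and, in Case III, all non-leaves $x$ such that $T_x$ contains a neighbour of $r$ or $s$. It is closed under taking ancestors.

**No trunk vertex has a similar sibling.** This needs checking only in Case III with $|D|\ge2$. There one of the two subtrees would avoid $P$ and contain a neighbour of $r$ or $s$. It would then be a singleton, a contradiction.

Consider a large class $Z$ of degree $d$. Its non-leaves have distinct children in $N(Z)$. As $r\notin Z$, a vertex of $N(Z)$ nearest the root is not such a child. Hence $Z$ has at most $d-1$ non-leaves and at least two leaves.

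All of $N(Z)$ lies above these leaves. They have a common parent, which we call the *foot* of the gadget. For a non-leaf $x$, the set $T_x$ meets the gadget if and only if it contains the foot.

Call $w$ *terminal* if $|T_w|\le2$ and $w$ is neither in the trunk nor in a large class. All other vertices are *inner*; in particular, all gadget vertices are inner. The terminal vertices are partitioned into *tips*: the sets $T_x$ with $x$ terminal and its parent inner.

The *back edges* of a terminal vertex $w$ are its edges to inner vertices, excluding in Case III those to $r$ and $s$. They all lead to ancestors of $w$. Their number $b(w)$ is positive. We have $b(w)\ge\deg w-1$, except that for $w=q$ we only have $b(w)\ge\delta-2$. Let $\operatorname{top}(w)$ be the end nearest the root among the back edges of $w$.

Finally, choose a set $J$ of tree edges, each lying in a leafless subtree $T_u$, such that:

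- $J$ is an induced matching of $G$ avoiding $r$ and its neighbours;
- every leafless $T_u$ contains infinitely many edges of $J$.

Local finiteness permits a greedy choice. Leafless subtrees contain no terminal vertices and no gadget vertices.

## 5. Admissible colourings

For an inner vertex $x$, let $\tau(x)$ be the number of ordinary edges from $x$ to inner children, plus the number of terminal $w$ with $\operatorname{top}(w)=x$. This number does not depend on any colouring.

A colouring $c$ of the ordinary edges by $[k]$ is *admissible* if it satisfies the following rules.

**(A1)** In Cases II and III, all edges at $r$ have colour 0. In Case III, so do all edges from $s$ to terminal vertices.

**(A2)** Every other ordinary edge between inner vertices has colour 1 if it is in $T$, and colour 0 otherwise. As an exception, edges of $J$ may have colour 0 or 1.

**(A3)** Let $w$ be terminal, let $p=\operatorname{top}(w)$, and let $x$ be the child of $p$ with $w\in T_x$.

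- If $k\ge3$, then $c(wp)\ge2$.
- If $k=2$, then $c(wp)=1$. If moreover $x$ is inner, then $\rho(w)\ne\tau(x)$. Here $\rho(w)$ counts the edges $wv$ of colour 1 such that $v\in T_x\setminus\{x\}$ and either $v$ is inner or $\operatorname{top}(v)\in T_x$.

Fix the colour of the edge inside a tip, if there is one. Then (A3) restricts each vertex $w$ of the tip separately, through its vector of back-edge colours. We need two facts about these vectors.

**(V1)** If $b=b(w)\ge\delta-1$, there are at least $nk^{b-\delta+1}$ admissible vectors, not all with the same sum.

**(V2)** For any given back edge of $w$, some admissible vector is nonzero on it.

Both are immediate for $k\ge3$. Let $k=2$. All back edges other than $wp$ and $wx$ are eligible to be counted by $\rho$. In (V1) there are at least three such edges, so at most $3/8$ of the $2^{b-1}$ vectors with $c(wp)=1$ are excluded. Since more than half remain, their sums are not all equal. In (V2), $b\ge4$, so some edge other than the given one can be used to adjust $\rho$.

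**Lemma 6.** Let $c$ be admissible, and let $x$ be inner with parent $p$, where $px$ is ordinary and $c(px)=1$. Let $U$ be the set of vertices of $T_x$ with no nonzero ordinary edge to $A_x$. Call $v\in T_x$ a *candidate* if its only nonzero ordinary edge to $A_x$ is $vp$, of colour 1. Its *score* is the number of its nonzero ordinary edges to $U$.

Then $x$ is a candidate, and its score is $\tau(x)$ if $T_x$ has a leaf. Every other candidate is terminal and has score different from $\tau(x)$.

*Proof.* The set $U$ consists of the inner vertices of $T_x\setminus\{x\}$ and the terminal vertices whose top is in $T_x$. If $T_x$ has a leaf, no edge from $x$ to a child is in $J$, so $x$ has score $\tau(x)$.

Any other candidate $w$ is terminal, with top in $A_x$. Its top edge is nonzero, so $\operatorname{top}(w)=p$ and that edge has colour 1. Thus $k=2$, and the score of $w$ is $\rho(w)\ne\tau(x)$. ∎

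Call $x$ *plain* if it is outside the trunk, its parent is inner, and $T_x$ meets no gadget. Let $\Gamma_x$ be the group of automorphisms of $G[A_x\cup T_x]$ fixing $A_x$ pointwise. An *option* for a plain $x$ is an admissible colouring of the edges meeting $T_x$ whose stabiliser in $\Gamma_x$ is trivial.

Let $m(x)$ be the number of options up to $\Gamma_x$-equivalence, and let $\mu(x)$ be the size of the similarity class of $x$. Similar siblings of $x$ are plain. The tree-preserving isomorphisms between their subtrees respect (A1)–(A3), so we use them to identify their options.

A plain vertex is *exceptional* if we are in Case III and it is a leaf adjacent to $r$ or $s$. Its parent is then in the trunk.

**Lemma 7.** Every plain $x$ satisfies $m(x)\ge\mu(x)$. If $x$ is not exceptional, then $m(x)>\mu(x)$ and its options do not all have the same colour sum.

*Proof.* Let $x$ be a leaf of degree $d$. Its similar siblings are its twins, so $\mu(x)\le nk^{d-\delta}$. If $x$ is not exceptional, (V1) gives different sums and
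$$m(x)\ge nk^{d-\delta+1}\ge\max\{kn,\ \mu(x)+3\}. \tag{4}$$
If $x\ne q$ is exceptional, (V1) gives $m(x)\ge nk^{d-\delta}\ge\mu(x)$. If $x=q$, then $\mu(x)=1$ because $N(r)\subseteq P$, and (V2) applies.

Now let $x$ be a non-leaf. Its parent has a neighbour outside the similarity class: its own parent or, if it is $r$, a vertex of $B_0$. So $\mu(x)\le\Delta-1$. By (1), it suffices to prove $m(x)\ge k\binom n2$ and the claim about sums. We use induction on $|T_x|$.

Suppose $T_x$ is a two-vertex tip. For each of the $k$ colours of its internal edge, (V1) gives at least $n(n-1)$ ordered pairs of different admissible vectors. Each pair is an option, and each equivalence class contains at most two. This proves the bound. To get different sums, give one vertex either of two vectors with different sums, and give the other a vector different from both.

Otherwise $x$ is inner, and its children are plain and not exceptional. By Lemma 6, an element of $\Gamma_x$ carrying one admissible colouring to another fixes $x$. It therefore permutes the children's subtrees within similarity classes. Giving similar children inequivalent options shows that
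$$m(x)\ge\prod_y\binom{m(y)}{\mu(y)},$$
where $y$ runs over one child from each class.

Each factor is at least $m(y)$, so the bound follows if some child is a non-leaf. Otherwise $x$ has at least two leaf children. By (4), there are then two factors that are each at least $kn$, or one that is at least $\binom{kn}2$. Either suffices.

Finally, $0<\mu(y)<m(y)$, so replacing one option in a suitable selection changes the total colour sum. ∎

We also need an elementary bound for restricted sumsets.

**Lemma 8.** Let $1\le\mu<\Lambda$, and let $X_1,\dots,X_\mu$ be finite sets of integers, each of size at least $\Lambda$. Their systems of distinct representatives have at least $\Lambda$ different sums.

*Proof.* This is clear for $\mu=1$. Otherwise let $a$ be the least element of their union, say $a\in X_1$. Induction on the sets $X_i\setminus\{a\}$, $i\ge2$, gives $\Lambda-1$ sums in which $a$ represents $X_1$. In the largest of these, replace $a$ by an unused element of $X_1$. This gives a larger sum. ∎

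## 6. Proof of Theorem 1 and Corollary 2

For finite $T_x$, let $\sigma(x)$ be the sum of the type numbers of the gadgets other than $B_0$ that meet $T_x$. Call a vertex *pendent* if it has exactly one nonzero ordinary edge, and this edge has colour 1.

We choose a gadget colouring $\psi$ with permitted types and an admissible colouring $c$ such that:

**(C1)** Plain children of a non-plain vertex carry options, and similar ones carry inequivalent options.

**(C2)** Non-leaf siblings whose subtrees are finite and meet gadgets other than $B_0$ have different values of $\sigma$.

**(C3)** In Case III, no neighbour of $r$ other than $s$ is pendent.

**(C4)** No automorphism fixing $r$ and preserving $\psi$ and $c$ maps an infinite $T_v$ onto a different $T_{v'}$.

### Making the choices

The *local choice* at a trunk vertex $p$ consists of:

- the colours of ordinary edges meeting $T_x$, for children $x$ of $p$ outside the trunk;
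- the types of gadgets whose foot is $p$ or lies in such a $T_x$;
- the colour of the edge of $J$ from $p$ to a child, if there is one.

Different local choices concern disjoint finite sets of edges and can be made independently. Conditions (C1) and (C2) constrain each one separately.

Lemma 7 allows us to satisfy (C1). For (C2), let $x$ be a non-leaf outside the trunk such that $T_x$ meets a gadget other than $B_0$. By induction, at least $\Delta$ values of $\sigma(x)$ are attainable with (C2) holding below $x$. Indeed, apply Lemma 8 to its at most $\Delta-1$ children of the same kind. If it has none, vary the type of a gadget other than $B_0$ with foot $x$. At a trunk vertex we can now choose distinct values greedily.

For (C3), there are three possibilities.

- If $q$ is a leaf, use (V2) to make its parent edge nonzero. Then $q$ has two nonzero edges or an edge of colour at least 2.
- If $q$ has children and all are terminal, choose their options so that one edge from $q$ to a child is nonzero. This is possible by (V2); in a two-vertex tip, give the other vertex a different vector.
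- If $q$ has an inner child, no action is needed.

In each case, every non-leaf neighbour of $r$ other than $s$ has nonzero edges to its parent and to a child. So (C3) holds.

For (C4), define the *weight* of a local choice as the sum of its colours and type numbers. Call $p$ *flexible* if it has two local choices of different weights satisfying (C1) and (C2).

A vertex joined to a child by an edge of $J$ is flexible. So is a trunk vertex with a child outside the trunk, apart from the finitely many whose local choices involve edges meeting $B_0$, $r$ or $s$. To see this, use Lemma 7 if the child is plain. Vary a gadget type if the child is a gadget leaf, and use Lemma 8 otherwise.

An infinite $T_v$ either has infinitely many leaves or contains a leafless subtree. In both cases it contains infinitely many flexible vertices.

Let $V_R$ be the ball of radius $R$ about $r$ in $G$. If $v\neq v'$ are comparable, then $|T_v\cap V_R|\ne|T_{v'}\cap V_R|$ for large $R$, so (C4) holds for them.

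For the other pairs, let $w_R(v)$ be the sum of the colours of ordinary edges inside $T_v\cap V_R$ and the type numbers of gadgets meeting $T_v\cap V_R$. It suffices to arrange $w_R(v)\ne w_R(v')$ for some $R$.

Treat these countably many pairs in turn, making finitely many local choices each time. Only finitely many edges leave $T_v$. So there is an undecided flexible $p\in T_v$ whose local choice concerns only edges inside $T_v$. Choose $R$ so that these edges lie inside $V_R$. Make all other outstanding local choices that concern an edge meeting $V_R$. One of the two choices at $p$ now gives $w_R(v)\ne w_R(v')$.

Make any remaining choices arbitrarily, subject to (C1) and (C2).

### The colouring is distinguishing once the root is fixed

Let $g$ fix $r$ and preserve $\psi$ and $c$. We work down the tree. Let $x$ have a non-plain inner parent $p$, and suppose $g$ fixes $A_x$ pointwise. Then $g(T_x)=T_{x'}$ for some child $x'$ of $p$.

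If $x$ is plain, (C1) shows that $g$ fixes all of $T_x$ pointwise. If $px$ is a gadget edge, (G) shows that $g$ fixes $x$.

In the remaining case $x$ is inner and $px$ is ordinary. First, $x'=x$, for one of the following reasons.

- If $T_x$ is infinite, use (C4).
- If $T_x$ is finite and $x$ is in the trunk, then $x$ has no similar sibling.
- Otherwise $x$ is a non-leaf and $T_x$ meets a gadget. Use (G) if it meets $B_0$, and (C2) if it does not.

If $c(px)=1$, Lemma 6 now gives $g(x)=x$. So assume $c(px)=0$. Then either $px\in J$, or $p=r$ in Case II or III.

Suppose $x$ has one child. Then $x$ is the only pendent neighbour of $p$ in $T_x$. For $x=s$ this follows from (C3). Otherwise $T_x$ is leafless, and by the choice of $J$ every other neighbour of $p$ in $T_x$ has two tree edges of colour 1. Hence $g(x)=x$.

Suppose $x$ has at least two children. All their subtrees are infinite. If $g(x)=w\ne x$, then every component of $G[T_x]-w$, except the one containing $x$, is $T_{w'}$ for a child $w'$ of $w$. So $g$ maps $T_y$ onto such a $T_{w'}$ for some child $y$ of $x$. This contradicts (C4).

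Thus $g$ is the identity.

### Passing to lists

In Case I, let $\Gamma$ be the stabiliser of $\psi$. It fixes $r$ by (G), so it is compact, and $c$ has trivial stabiliser in it. Lemma 4 gives a list colouring of the ordinary edges with trivial stabiliser in $\Gamma$. Together with $\psi$, this is a distinguishing list colouring.

In Cases II and III, all edges are ordinary, and $r$ is the only vertex whose edges all have colour 0. Indeed, a terminal vertex has a nonzero top edge, and every inner vertex other than $r$ has a tree edge of colour 1.

Move $c$ and $r$ by an automorphism so that $r$ minimises $\sum_{e\ni v}l_0(e)$ over the vertices $v$ of its orbit. Apply Lemma 4 to the stabiliser of $r$, and replace $c$ by its representative. In $\hat c$, the colour sum at $r$ is strictly smaller than at any other vertex of its orbit. So an automorphism preserving $\hat c$ fixes $r$. It then preserves $c$, and is the identity. This proves Theorem 1. ∎

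**Proof of Corollary 2.** Part 1 is case (a) with $k=2$.

For part 2, put $k=D'(K_{\delta,\Delta})$. A distinguishing colouring of $K_{\delta,\Delta}$ consists of $\Delta$ distinct vectors of $[k]^\delta$. The $u=k^\delta-\Delta$ missing vectors must separate all coordinates, so $k^u\ge\delta$. Thus $C_0\le\Delta\le k^\delta-\lceil\log_k\delta\rceil$. Apply case (b), or Lemma 4 if $G=K_{\delta,\Delta}$.

For part 3, put $k=\lceil\Delta^{1/\delta}\rceil+1\ge3$. Then $\Delta\le(k-1)^\delta\le k^\delta-\delta$. Apply case (c) if $k=\delta=3$, and case (a) otherwise. ∎

## 7. Proof of Theorem 3

The case $\kappa=\aleph_0$ is in [KS], so let $\kappa$ be uncountable. Identify the vertex set with $\kappa$. As in [KS], at stage $v$ we colour all remaining edges at $v$. At most $|v|$ of its edges have been coloured earlier.

**Signatures.** Suppose $v$ has $\kappa$ neighbours in a set $H$. To *sign $v$ over $H$*, choose distinct later neighbours $h_w\in H$ for $w<v$. Colour $vh_w$ differently from $wh_w$ whenever the latter edge exists. Then no colour-preserving automorphism fixing $H$ pointwise sends $v$ to an earlier vertex. Applying this to inverses too, such an automorphism fixes pointwise every invariant set of vertices signed over $H$.

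**Vertices with many lists.** Let $F_0$ be the set of vertices whose edges carry $\kappa$ distinct lists. At stage $v\in F_0$, choose distinct uncoloured edges $e_\xi$ at $v$, for $\xi<\kappa$, with distinct colours $a_\xi$ in their lists that are not yet used at $v$. For each $\eta$, we can use all $a_\xi$ with $\xi\ne\eta$ and avoid $a_\eta$. This gives $\kappa$ possible colour sets at $v$. Choose one that occurs at no earlier vertex.

The vertices of $F_0$ are then exactly those seeing $\kappa$ colours, and each is fixed by every colour-preserving automorphism.

For $\alpha>0$, let $F_\alpha$ consist of $F_{<\alpha}=\bigcup_{\beta<\alpha}F_\beta$ and all vertices with $\kappa$ neighbours in $F_{<\alpha}$. Sign each vertex of $F_\alpha\setminus F_{<\alpha}$ over $F_{<\alpha}$ at its stage, and finish that stage arbitrarily. By induction, $F=\bigcup F_\alpha$ is fixed pointwise.

**Bundles.** Let $W$ be the complement of $F$. For $v\in W$, choose an infinite cardinal $\theta_v<\kappa$ bounding $|v|$, the number of lists at $v$, and $|N(v)\cap F|$. Partition the later neighbours of $v$ in $W$ according to the list of the joining edge. Parts of size greater than $\theta_v$ are the *bundles* of $v$. They contain all but at most $\theta_v$ neighbours of $v$.

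The bundles of all vertices have pairwise disjoint subsets of full cardinality, by the usual disjoint refinement recursion. At step $\xi<\kappa$, reserve a new element for each pair $(v,S)$, where $S$ is a bundle of $v$ and $\max(v,\theta_v)\le\xi<|S|$. At most $|\xi|<|S|$ elements are used up to and including that step.

**Roles.** We give each vertex of $W$ a *role*: one of the symbols $\mathsf e,\mathsf b,\mathsf h$, or an ordinal $\alpha<\kappa$. Using the disjoint subsets, arrange that every bundle $S$ splits into two halves, each containing $|S|$ vertices of each role $\mathsf e,\mathsf b,\mathsf h$ and of each role $\alpha<|S|$.

Some vertices also receive a *menu*, which is a set of roles.

- Roles $\mathsf e$ and $0$ have no menu.
- Role $\mathsf b$ has menu $\{\mathsf e\}$.
- Role $\alpha\ge1$ has menu $\{\beta:\beta<\alpha\}$.
- Vertices of role $\mathsf h$ receive pairwise different menus $\{0,\alpha\}$, with $2\le\alpha<\kappa$.

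By the axiom of choice, label all sets of colours *even* or *odd* so that adding one colour changes the label. The *parity* of a vertex is the label of the set of colours whose multiplicity there is $\aleph_\xi$ for an odd ordinal $\xi$.

A *class at $v$* is the set of neighbours joined to $v$ in one colour. It is *big* if its size exceeds $\theta_v$. The other classes together cover at most $\theta_v$ vertices.

A role is *full* in a class $C$ if $|C|$ members of $C$ have it. The class is *generic* if $\mathsf b$ and $0$ are both full. It has *pattern $M$* if every role of the menu $M$ is full and fewer than $|C|$ members lack a role in $M$. A class has at most one pattern, and a generic class has none.

We arrange the following for each $v\in W$.

**(R1)** If $v$ has no menu, all its big classes are generic. Its parity is even for role $\mathsf e$ and odd for role $0$.

**(R2)** If $v$ has menu $M$, each big class is generic or has pattern $M$. Those of pattern $M$ cover $\kappa$ vertices.

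**Stage $v\in W$.** Sign $v$ over the set of vertices of role $\mathsf h$, and colour its remaining edges outside bundles arbitrarily. At most $\theta_v$ edges at $v$ are now coloured, and they keep their colours.

We give each bundle a *default* colour from its list and use it on all remaining edges to that bundle, except for some edges to its first half. The second halves ensure that a big class is generic whenever its colour is not used for these exceptions.

Suppose $v$ has no menu. Choose a bundle and a colour $a$ in its list, and choose all defaults different from $a$. For $\lambda\in\{\theta_v,\theta_v^+\}$, use $a$ on edges to $\lambda$ vertices of each of the roles $\mathsf b,0$ in the first half of this bundle. The multiplicity of $a$ is then $\lambda$, and no other multiplicity depends on $\lambda$. One of the two choices has the required parity. This gives (R1).

Suppose $v$ has menu $M$. Choose an ordinal $\gamma<\kappa$ above $\theta_v$ and all ordinals in $M$. Let $\lambda(a)$ be the total size of the bundles whose list contains $a$. If $\lambda(a)=\kappa$ for some $a$, declare this one colour *special*.

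Otherwise $\kappa$ is singular and the bundle sizes are cofinal in $\kappa$. Recursively choose bundles $S_\xi$ with lists $\{a_\xi,b_\xi\}$, for $\xi<\operatorname{cf}\kappa$, whose sizes are cofinal in $\kappa$ and satisfy
$$|S_\xi|>|\gamma|+\sum_{\eta<\xi}\bigl(\lambda(a_\eta)+\lambda(b_\eta)\bigr).$$
These lists are pairwise disjoint. Declare the colours $a_\xi$ special.

Choose a non-special default where possible, and otherwise the special colour of larger index. In each bundle whose list has exactly one special colour, use that colour on the edges to first-half vertices with role in $M$.

For a special colour, let $\lambda$ be the total size of the bundles in which it is the only special colour. Then $\lambda=\kappa$ in the first case, and $\lambda\ge|S_\xi|$ for $a_\xi$ in the second. Bundles of size at most $|\gamma|$ contribute at most $|\gamma|<\lambda$. So the class of this colour contains $\lambda$ vertices of each role in $M$.

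Its members without a role in $M$ come from previously coloured edges or from bundles shared with an earlier special colour. There are fewer than $\lambda$ of these. Hence the class has pattern $M$, and (R2) holds.

**Recovering the roles.** Call a property of classes *frequent at $v$* if the classes at $v$ having it cover $\kappa$ vertices. Only big classes affect this. Under colour-preserving automorphisms, $W$ is invariant. By (R1) and (R2), so are the following subsets of $W$, in turn.

1. The vertices of role $\mathsf b$. They are those at which "fewer than $|C|$ members of $C$ have odd parity" is frequent, because every other menu contains $0$.
2. The vertices with a menu. They are those at which "$\mathsf b$ is not full" is frequent. Parity then identifies the roles $\mathsf e$ and $0$.
3. The vertices with menu $M$, provided each role in $M$ is invariant. They are those at which pattern $M$ is frequent.

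By induction, every ordinal role is invariant. Each vertex of role $\mathsf h$ has its own menu, so it is fixed. The signatures now fix all of $W$. ∎
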